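\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Eb}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\D}{\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Exact Height of Beta-Splitting Trees\\ and the Zeros of Their Laplace Exponent}
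\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chorbadzhiyska, Minchev, and Savov, and independently Ma, recently obtained a
mixed Gumbel limit for the height $D_n^*$ of continuous-time beta-splitting
trees with $n$ leaves. We determine the law of $D_n^*$ for every $n$ and every
$\beta>-2$. If two labels separate at rate $r$, then
\[
  \P(D_n^*\le t)=\bigl(1-e^{-rt/2}\bigr)^{n-1}\bigl(1+(n-1)e^{-rt/2}\bigr),
\]
so $D_n^*$ is distributed as the second largest of $n$ independent exponential
variables of rate $r/2$. The formula holds for every binary homogeneous
fragmentation, and every other homogeneous fragmentation with the same $r$ gives
a stochastically smaller height when $n\ge3$. It follows that the limit law is
that of $-2\log\Gamma_2$, where $\Gamma_2$ is a gamma variable of shape $2$, that
the rate of convergence is exactly $1/n$, and that the martingale limit in the
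Gumbel mixture is the reciprocal of a $\chi^2_3$ variable.

We also prove the conjecture of Chorbadzhiyska, Minchev, and Savov on the Laplace
exponent of the tagged fragment: for $\beta>0$ it has exactly
$2\lceil(\beta-1)/2\rceil$ nonreal zeros. Moreover, all its zeros are simple, so
a single residue formula gives the mean height of a typical leaf for all
$\beta>-2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Aldous \cite{Aldous} proposed the beta-splitting trees as a model for the shapes
of phylogenies. They are built from the root by repeatedly dividing a group of
leaves, called a \emph{clade}, in two. A parameter $\beta>-2$ governs how even
the divisions are: the family runs from nearly balanced trees for large $\beta$,
through the Yule shape at $\beta=0$, to the comb as $\beta\downarrow-2$. Write $B$
for the beta function. The continuous-time model, normalised as in \cite{CMS},
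follows three rules:
\begin{itemize}
\item At time $0$, the labels in $[n]:=\{1,\dots,n\}$ form one clade.
\item A clade of size $m$ divides into a given unordered pair of nonempty
      subclades, of sizes $i$ and $m-i$, at rate $B(i+\beta+1,m-i+\beta+1)$.
\item Distinct clades evolve independently, and singletons are the leaves.
\end{itemize}
The \emph{height} $D_n^*$ is the time of the last division. Two given labels
separate at rate
\[
  r_\beta:=B(\beta+2,\beta+2).
\]

The critical case $\beta=-1$, where $r_{-1}=1$, has been studied in depth by
Aldous and Pittel \cite{AP} and by Aldous and Janson \cite{AJ2,AJ3,AJ4}. The limit
of $D_n^*/\log n$ was asked for in \cite[Open Problem~3]{AJ2}. Chorbadzhiyska,
Minchev, and Savov \cite[Theorem~2.12]{CMS} proved that it is $2/r_\beta$ for
every $\beta>-2$, and that
\begin{equation}\label{eq:known}
  \P\bigl(r_\beta D_n^*-2\log n\le x\bigr)\longrightarrow
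  \Eb\exp\bigl(-\tfrac12e^{-x}W_\beta(\infty)\bigr),
\end{equation}
where $W_\beta(\infty)$ is the limit of an additive martingale. Independently, Ma
\cite{Ma} found the limit law of the height, and the associated extremal process,
for a large class of homogeneous fragmentations. He also observed that the
first-order limit is essentially contained in the work of Joseph \cite{Joseph}.
Both proofs of \eqref{eq:known} use a Poisson approximation, and both statements
leave the law of the martingale limit implicit.

In this work, we compute the law of $D_n^*$ for each $n$. It turns out that
$\beta$ affects only the unit of time:
\begin{equation}\label{eq:intro-law}
  D_n^*\stackrel d=\frac2{r_\beta}\sum_{k=2}^n\frac{E_k}k,
\end{equation}
where, here and below, $E_1,E_2,\dots$ are independent exponential variables of
rate $1$. For instance, with $h_n:=\sum_{k\le n}1/k$, the critical tree has
$\Eb D_n^*=2(h_n-1)$. The height of a typical leaf has no such universality, and
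neither does the height measured in edges, for which see \cite{MaDiscrete}.

The argument is short. In a binary tree, the last clade to divide is a
\emph{cherry}, that is, a clade of size two. The density of $D_n^*$ at $t$ is
therefore $r_\beta$ times the probability that one cherry, and no other
nonsingleton clade, is present at time $t$. By exchangeability, this probability
is $n/2$ times the probability that the first $n-1$ labels are separated while
the first $n$ are not. We obtain a closed linear recursion for the distribution
functions, and \eqref{eq:intro-law} is its solution. Nothing specific to the beta
family is used, and we show that binary splitting is exactly the condition under
which the formula holds.

Our second subject is the height $D_n$ of a uniformly chosen leaf. Its mean is
expanded in \cite{CMS} as a sum over the zeros of the meromorphic continuation of
\begin{equation}\label{eq:phi-beta}
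  \phi_\beta(z):=\int_0^1(1-s^z)s^{\beta+1}(1-s)^\beta\,\D s,
\end{equation}
the Laplace exponent of the tagged fragment. For $\beta\le0$ these zeros are real
and simple. For noninteger $\beta>0$, \cite[Theorem~2.8]{CMS} gives exactly
$\lfloor\beta\rfloor$ nonreal zeros if $\lfloor\beta\rfloor$ is even, and at most
$\lfloor\beta\rfloor+1$ if it is odd. The authors conjecture, at the end of their
Section~3.2.1, that this bound is always attained. They also leave open whether
multiple zeros occur, so their expansion has to allow for logarithmic factors. We
prove the conjecture and rule out multiple zeros.

\section{Results}\label{sec:results}

We begin with the height, continue with the martingale in \eqref{eq:known}, and
end with the zeros of $\phi_\beta$. The last part is independent of the first two.

Let $\Pi$ be a homogeneous exchangeable fragmentation of $\Nb$, started from one
block, and let $\Pi_n$ be its restriction to $[n]$; see
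Section~\ref{sec:exchangeable}. We use the following terms:
\begin{itemize}
\item the \emph{pair rate} $r$ is the rate at which a block of size two splits;
      we always assume $r>0$;
\item $\Pi$ is \emph{binary} if, for each $n$, every jump of $\Pi_n$ replaces one
      block by exactly two;
\item $D_n^*$ is the first time at which $\Pi_n$ consists of singletons, with
      $D_0^*=D_1^*=0$.
\end{itemize}
For every $\beta>-2$, the beta-splitting tree is the genealogy of $\Pi_n$ for a
binary $\Pi$ with $r=r_\beta$; see \cite[Section~3.1]{CMS} and \cite{HMPW}.

\subsection{Maximum continuous-time height}

\begin{theorem}[Exact law of the height]\label{thm:exact}
Let $\Pi$ be binary with pair rate $r$.
\begin{enumerate}[(i)]
\item For every $n\ge2$ and $t\ge0$,
\begin{equation}\label{eq:exact}
  \P(D_n^*\le t)=A_n(t):=
  \bigl(1-e^{-rt/2}\bigr)^{n-1}\bigl(1+(n-1)e^{-rt/2}\bigr).
\end{equation}
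\item For $n\ge3$, let $D_n^{**}$ be the time of the penultimate jump of $\Pi_n$.
Then
\begin{equation}\label{eq:top-two}
  (D_n^*,D_n^{**})\stackrel d=
  \frac2r\left(\sum_{k=2}^n\frac{E_k}k,\ \sum_{k=3}^n\frac{E_k}k\right).
\end{equation}
\end{enumerate}
\end{theorem}

Thus the two highest branch points are distributed as the second and third largest
of $n$ independent exponential variables of rate $r/2$. This is evident for the
comb, in which each label leaves its block at rate $r/2$. The theorem says that
all binary fragmentations agree with the comb in this respect.

\begin{corollary}[Moments and rate of convergence]\label{cor:rate}
Let $\Pi$ be binary. For $n\ge2$,
\[
  \Eb D_n^*=\frac2r(h_n-1),\qquad\text{and}\qquad
  \Var(D_n^*)=\frac4{r^2}\sum_{k=2}^n\frac1{k^2}.
\]
Moreover, with $y:=e^{-x/2}$,
\begin{equation}\label{eq:rate}
  \P\bigl(rD_n^*-2\log n\le x\bigr)
  =(1+y)e^{-y}+\frac{y^2(1-y)e^{-y}}{2n}+O(n^{-2}),
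\end{equation}
uniformly in $x\in\Rb$ and with an absolute implied constant. In particular,
$rD_n^*-2\log n$ converges in law to $-2\log(E_1+E_2)$, and the Kolmogorov
distance to the limit is of exact order $1/n$.
\end{corollary}

The next result shows that the hypothesis of Theorem~\ref{thm:exact} cannot be
weakened.

\begin{theorem}[Binary trees are the tallest]\label{thm:extremal}
Let $\Pi$ be any homogeneous fragmentation with pair rate $r$. If $\Pi$ is not
binary, then
\[
  \P(D_n^*\le t)>A_n(t),\qquad\text{for all }n\ge3\text{ and }t>0.
\]
Consequently, $\Eb D_n^*\le2(h_n-1)/r$ always holds, and equality for a single
$n\ge3$ is equivalent to $\Pi$ being binary.
\end{theorem}

\begin{remark}[The third branch point]
Universality does not extend to the three highest branch points. For $n=4$, the
third highest is the first split. In the beta-splitting tree it occurs at rate
\[
  4B(\beta+2,\beta+4)+3B(\beta+3,\beta+3)
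  =r_\beta\left(2-\frac{\beta+2}{4\beta+10}\right),
\]
and the last factor depends on $\beta$.
\end{remark}

\subsection{The quadratic additive martingale}

Suppose now that $\Pi$ has no erosion, and that a fragment splits in proportions
$(x,1-x)$ at rate $\nu(\D x)$, where $\nu$ is a nonzero measure on $[1/2,1)$ with
$\int(1-x)\nu(\D x)<\infty$. We call such a $\Pi$ \emph{conservative binary}. The
beta family corresponds to $\nu(\D x)=x^\beta(1-x)^\beta\D x$. Let
$(P_i(t))_{i\ge1}$ be the frequencies of the blocks of $\Pi(t)$, and put
\[
  W(t):=e^{rt}\sum_{i\ge1}P_i(t)^2.
\]

\begin{theorem}[Law of the martingale limit]\label{thm:W}
For every conservative binary $\Pi$, the martingale $W(t)$ converges almost surely
and in $L^1$ to a variable $W(\infty)$ with
\begin{equation}\label{eq:W-laplace}
  \Eb\exp\bigl(-\tfrac12y^2W(\infty)\bigr)=(1+y)e^{-y},\qquad\text{for }y\ge0.
\end{equation}
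Equivalently, $W(\infty)$ has density $(2\pi)^{-1/2}w^{-5/2}e^{-1/(2w)}$ on
$(0,\infty)$, that is, $1/W(\infty)$ has the $\chi_3^2$ law. In particular, the law
of $W_\beta(\infty)$ in \eqref{eq:known} does not depend on $\beta$.
\end{theorem}

\begin{remark}[Earlier appearances of the profile]
The function $(1+|y|)e^{-|y|}$ is the Fourier transform of the self-similar
solution of the one-dimensional inelastic Maxwell model. Baldassarri, Marini
Bettolo Marconi, and Puglisi \cite{BMP} found this solution, which does not depend
on the restitution coefficient, and it is what led us to \eqref{eq:exact}. Such
profiles are linked to martingale limits in \cite{BL}, so for finite $\nu$ the
identity \eqref{eq:W-laplace} is close to known results in kinetic theory. For
$\nu=\delta_{1/2}$, $W$ is the Yule martingale with parameter $1/4$, for which
Chauvin and Rouault \cite[Section~6]{CR} obtained an explicit limit law from
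equations studied by Drmota. We have not found the finite-$n$ law
\eqref{eq:exact} in the literature.
\end{remark}

\begin{remark}[The extremal process]
Let $\phi$ be the exponent in \eqref{eq:phi-nu} below, and let $\theta_*$ be the
unique critical point of $\phi(\theta-1)/\theta$ on $(1,\infty)$. Let $T_{ij}$ be
the time at which labels $i$ and $j$ separate. If $\theta_*>2$, then
\cite[Theorem~1.1(i)]{Ma} states that the points $rT_{ij}-2\log n$, for
$i<j\le n$, converge to a Poisson process with random intensity
$\frac12W(\infty)e^{-x}\D x$. By \eqref{eq:three-halves} and Rolle's theorem,
$2<\theta_*<3$ for every conservative binary $\Pi$. Theorem~\ref{thm:W} then makes
the limit explicit: its points are
\[
  -\log\bigl(2\chi\,(E_1+\dots+E_k)\bigr),\qquad k\ge1,
\]
where $\chi$ has the $\chi^2_3$ law and is independent of $(E_k)$.
\end{remark}

\subsection{Zeros and residue expansions}

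\begin{theorem}[Zero structure for $\beta>0$]\label{thm:zeros}
For every $\beta>0$, all zeros of $\phi_\beta$ are simple, and exactly
$2\lceil(\beta-1)/2\rceil$ of them are nonreal. If $\beta$ is not an integer and
$n_\beta:=\lfloor\beta\rfloor$, the real zeros are $0$ and, for each integer
$k\ge0$, one point of the interval
\[
  \begin{cases}
  (-k-2\beta-3,\ -k-n_\beta-\beta-3),&\text{if $n_\beta$ is even},\\
  (-k-n_\beta-\beta-4,\ -k-2\beta-3),&\text{if $n_\beta$ is odd}.
  \end{cases}
\]
\end{theorem}

For noninteger $\beta$ with $n_\beta$ odd, the number of nonreal zeros is thus
$n_\beta+1$, as conjectured in \cite{CMS}. The other new assertions are the
simplicity of all zeros for noninteger $\beta$, and the uniqueness of the zero in
each of the first $n_\beta+2$ intervals when $n_\beta$ is odd.

Let $\mathcal Z_\beta$ be the set of nonzero zeros of $\phi_\beta$, and let
$U_\beta$ be the measure with Laplace transform $1/\phi_\beta$, that is, the
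potential measure of the tagged subordinator. Put $\mu_\beta:=\phi_\beta'(0)$ and
$\eta_\beta:=\lim_{z\to+\infty}1/\phi_\beta(z)$. The three cases treated separately
in \cite{CMS} now merge.

\begin{corollary}[One residue formula for all $\beta$]\label{cor:residue}
For every $\beta>-2$ and $n\ge2$,
\begin{align*}
  U_\beta(\D x)&=\eta_\beta\delta_0(\D x)+\Biggl[\frac1{\mu_\beta}
   +\sum_{\rho\in\mathcal Z_\beta}\frac{e^{\rho x}}{\phi_\beta'(\rho)}\Biggr]\D x,\\
  \Eb D_n&=\frac{h_{n-1}}{\mu_\beta}-\frac{\phi_\beta''(0)}{2\mu_\beta^2}
   -\sum_{\rho\in\mathcal Z_\beta}
   \frac{\Gamma(-\rho)\Gamma(n)}{\phi_\beta'(\rho)\Gamma(n-\rho)}.
\end{align*}
Both series converge absolutely, the first one for $x>0$. Nonreal exponents occur
if and only if $\beta>1$.
\end{corollary}

\section{Framework}

\subsection{Exchangeable fragmentations}\label{sec:exchangeable}

We need only two properties of a general homogeneous fragmentation; see
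\cite[Chapter~3]{Bertoin}.
\begin{enumerate}[(F1)]
\item $\Pi_n$ is a continuous-time Markov chain on the partitions of $[n]$. Each
jump splits one block, and the rate at which a block is replaced by a given
partition of it depends only on the sizes of the new blocks.
\item The law of $\Pi_n$ is invariant under permutations of $[n]$, and $\Pi_{n-1}$
is the restriction of $\Pi_n$ to $[n-1]$.
\end{enumerate}
Let $\sigma_m$ be the rate at which a block of size $m$ breaks into $m$ singletons
in one jump. Then $\sigma_2=r$, and $\sigma_m=0$ for all $m\ge3$ if $\Pi$ is
binary. Conversely,
\begin{equation}\label{eq:sigma3}
  \sigma_3>0\qquad\text{if $\Pi$ is not binary.}
\end{equation}
Indeed, in that case some block splits into at least three parts with positive
probability. Choose three labels from different parts. The restriction of $\Pi$ to
these labels jumps from one block to three singletons with positive probability,
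and \eqref{eq:sigma3} follows from (F2).

For a conservative binary $\Pi$, we use three more standard facts
\cite[Chapters~2--3]{Bertoin}, \cite{BR}. First, $\sum_iP_i(t)=1$ almost surely
and, given the frequencies, $\Pi(t)$ has the paintbox law: the labels choose
fragments independently with probabilities $P_i(t)$. Second, for $z\ge0$,
\begin{equation}\label{eq:phi-nu}
  \Eb\sum_{i\ge1}P_i(t)^{z+1}=e^{-t\phi(z)},\qquad\text{where}\quad
  \phi(z):=\int\bigl[1-x^{z+1}-(1-x)^{z+1}\bigr]\nu(\D x).
\end{equation}
Third, $r=\phi(1)$ and $W$ is a nonnegative c\`adl\`ag martingale of mean one.

The function $\phi$ is strictly concave. At $z=1$ and $z=2$ its integrand equals
$2x(1-x)$ and $3x(1-x)$, so
\begin{equation}\label{eq:three-halves}
  \phi(1)=r,\qquad\phi(2)=\tfrac32r,\qquad\text{and}\qquad
  \phi(\tfrac32)>\tfrac54r.
\end{equation}

\subsection{A minimum principle}

Write $\Hb:=\{w\in\Cb:\Im w>0\}$. We use the following elementary criterion for a
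function to be of Nevanlinna--Pick type.

\begin{lemma}[Minimum principle]\label{lem:minimum}
Let $Q$ be holomorphic on $\Hb$ and not identically zero. Suppose that
$\liminf_{w\to t}\Im Q(w)\ge0$ for every $t\in\Rb$, and that
\[
  \varepsilon_N:=\sup\{|Q(w)|:w\in\Hb,\ |w|=R_N\}\longrightarrow0
\]
for some sequence $R_N\to\infty$. Then $\Im Q>0$ on $\Hb$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:minimum}]
The minimum principle for harmonic functions gives $\Im Q\ge-\varepsilon_N$ on the
half-disc of radius $R_N$. Hence $\Im Q\ge0$ on $\Hb$. If equality held at some
point, $Q$ would be constant by the open mapping theorem, and the constant would
be zero.
\end{proof}

\section{Probabilistic arguments}

\subsection{The last cherry}

For a general homogeneous fragmentation, put $a_n(t):=\P(D_n^*\le t)$. Thus
$a_1\equiv1$ and $a_n(0)=0$ for $n\ge2$. For $2\le m\le n$, let $b_{n,m}(t)$ be the
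probability that $\Pi_n(t)$ has exactly one nonsingleton block, and that this
block has size $m$.

\begin{lemma}[Recursion for the height]\label{lem:recursion}
For $n\ge2$ and $t\ge0$,
\begin{equation}\label{eq:ode}
  a_n'(t)=\frac{rn}2\bigl(a_{n-1}(t)-a_n(t)\bigr)+d_n(t),
  \qquad\text{where}\quad d_n(t):=\sum_{m=3}^n\sigma_mb_{n,m}(t)\ge0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:recursion}]
The partition into singletons is absorbing. By (F1), it can be entered only from a
partition with exactly one nonsingleton block. The forward equation of the finite
chain $\Pi_n$ therefore reads
\begin{equation}\label{eq:forward}
  a_n'(t)=r\,b_{n,2}(t)+d_n(t).
\end{equation}
By (F2), $a_{n-1}(t)-a_n(t)$ is the probability that the labels $1,\dots,n-1$ lie
in different blocks at time $t$, while $n$ shares a block with one of them. This
happens exactly when the only nonsingleton block of $\Pi_n(t)$ is $\{i,n\}$ for
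some $i<n$. The $\binom n2$ partitions made of one pair and $n-2$ singletons are
equally likely, and in $n-1$ of them the pair contains $n$. Hence
\[
  a_{n-1}(t)-a_n(t)=\frac{n-1}{\binom n2}\,b_{n,2}(t)=\frac2n\,b_{n,2}(t).
\]
Substituting this in \eqref{eq:forward} gives \eqref{eq:ode}.
\end{proof}

Solving \eqref{eq:ode} with $a_n(0)=0$, we obtain
\begin{equation}\label{eq:duhamel}
  a_n(t)=\int_0^te^{-rn(t-s)/2}\Bigl[\frac{rn}2a_{n-1}(s)+d_n(s)\Bigr]\D s.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Here $d_n\equiv0$. Thus \eqref{eq:duhamel} says that the law of $D_n^*$ is the
convolution of the law of $D_{n-1}^*$ with the exponential law of rate $rn/2$.
Since $D_1^*=0$, induction gives
\begin{equation}\label{eq:sum}
  D_n^*\stackrel d=\frac2r\sum_{k=2}^n\frac{E_k}k.
\end{equation}
By R\'enyi's representation \cite{Renyi}, the right-hand side has the law of the
second largest of $n$ independent exponential variables of rate $r/2$. That
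variable is at most $t$ when at most one of the $n$ variables exceeds $t$, so
\begin{equation}\label{eq:binomial}
  \P(D_n^*\le t)=\P\bigl(\Bin(n,e^{-rt/2})\le1\bigr)=A_n(t).
\end{equation}

For (ii), each jump increases the number of blocks by one. Hence $D_n^{**}$ is the
first time at which $\Pi_n$ has $n-1$ blocks, and at that time there is one cherry
and $n-2$ singletons. By the strong Markov property, $D_n^*-D_n^{**}$ is
exponential of rate $r$ and independent of $D_n^{**}$. It has the law of the term
$k=2$ in \eqref{eq:sum}. Dividing Laplace transforms shows that $D_n^{**}$ has the
law of the sum of the other terms, which proves \eqref{eq:top-two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
The functions $A_n$ satisfy \eqref{eq:duhamel} with $d_n\equiv0$, and $a_2=A_2$.
Therefore, for $n\ge3$,
\[
  a_n(t)-A_n(t)=\int_0^te^{-rn(t-s)/2}
  \Bigl[\frac{rn}2\bigl(a_{n-1}(s)-A_{n-1}(s)\bigr)+d_n(s)\Bigr]\D s.
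\]
If $\Pi$ is not binary, then $d_3(s)=\sigma_3\P(\Pi_3(s)\text{ has one block})>0$
for all $s$, by \eqref{eq:sigma3}. Thus $a_3>A_3$ on $(0,\infty)$. Since
$d_n\ge0$, induction gives $a_n>A_n$ on $(0,\infty)$ for all $n\ge3$. The
assertions about the mean follow by integrating $1-a_n$ and using \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The moments are read from \eqref{eq:sum}. By \eqref{eq:exact}, the probability in
\eqref{eq:rate} equals
\[
  \Bigl(1-\frac yn\Bigr)^{n-1}\Bigl(1+y-\frac yn\Bigr)
\]
for $y\le n$, and it vanishes for $y>n$. We may assume $n\ge4$. For $y\le\sqrt n$,
Taylor's formula gives
\[
  (n-1)\log\Bigl(1-\frac yn\Bigr)
  =-y+\frac{y-y^2/2}n+O\Bigl(\frac{y^2+y^3}{n^2}\Bigr),
\]
and the last two terms are uniformly bounded. The probability is therefore
\[
  e^{-y}\left[1+y+\frac{(1+y)(y-y^2/2)-y}n+O\Bigl(\frac{1+y^5}{n^2}\Bigr)\right].
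\]
This is \eqref{eq:rate}, because $(1+y)(y-y^2/2)-y=y^2(1-y)/2$. For $y>\sqrt n$,
the probability and the two explicit terms in \eqref{eq:rate} are all
$O(y^3e^{-y/2})=O(n^{-2})$. Finally, $(1+y)e^{-y}=\P(E_1+E_2\ge y)$, which
identifies the limit.
\end{proof}

\subsection{The martingale limit}

We sample a Poisson number of labels. The exact law then gives an identity for the
fragment sizes at each fixed time, and we let the time tend to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Put $f(u):=(1+u)e^{-u}$, the probability that a Poisson variable of mean $u$ is at
most one. Let $N$ be Poisson of mean $\lambda$ and independent of $\Pi$. Given the
frequencies at time $t$, the numbers of labels from $[N]$ in the different
fragments are independent Poisson variables with means $\lambda P_i(t)$. Hence
\[
  \P(D_N^*\le t)=\Eb\prod_{i\ge1}f\bigl(\lambda P_i(t)\bigr).
\]
On the other hand, the first equality in \eqref{eq:binomial} also holds for
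$n=0,1$, and $\Bin(N,p)$ is Poisson of mean $\lambda p$. So the same probability
equals $f(\lambda e^{-rt/2})$. Taking $\lambda=ye^{rt/2}$ and writing
$X_i(t):=e^{rt/2}P_i(t)$, we obtain
\begin{equation}\label{eq:product}
  \Eb\prod_{i\ge1}f\bigl(yX_i(t)\bigr)=f(y),\qquad\text{for all }t,y\ge0.
\end{equation}

Let $X_*(t):=\sup_iX_i(t)$. We have $W(t)=\sum_iX_i(t)^2$, and
$0\le\log f(u)+u^2/2\le u^3/3$ for $u\ge0$. Therefore
\begin{equation}\label{eq:log-product}
  0\le\sum_{i\ge1}\log f\bigl(yX_i(t)\bigr)+\frac{y^2}2W(t)
  \le\frac{y^3}3X_*(t)W(t).
\end{equation}
By \eqref{eq:phi-nu} and \eqref{eq:three-halves},
\[
  \Eb X_*(t)^{5/2}\le\Eb\sum_{i\ge1}X_i(t)^{5/2}
  =e^{t(5r/4-\phi(3/2))}\longrightarrow0.
\]
The nonnegative martingale $W(t)$ converges almost surely to a finite limit
$W(\infty)$, so the right-hand side of \eqref{eq:log-product} tends to zero in
probability. The product in \eqref{eq:product} lies in $[0,1]$ and thus converges
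in $L^1$ to $\exp(-y^2W(\infty)/2)$. This proves \eqref{eq:W-laplace}.

To identify the density, recall the Laplace transform of the L\'evy distribution,
\[
  \int_0^\infty e^{-y^2w/2}(2\pi)^{-1/2}w^{-3/2}e^{-1/(2w)}\,\D w=e^{-y}.
\]
Multiplying by $y$ and integrating over $y\in(u,\infty)$ gives
\[
  \int_0^\infty e^{-u^2w/2}(2\pi)^{-1/2}w^{-5/2}e^{-1/(2w)}\,\D w=(1+u)e^{-u}.
\]
So $W(\infty)$ has the stated density. The first integral at $y=0$ shows that
$\Eb W(\infty)=1$, and Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\section{Meromorphic analysis}

For integer $\beta>0$, \cite[Theorem~2.8]{CMS} shows that $\phi_\beta$ has exactly
$\beta$ nonzero zeros and that they are simple. None of them is real if $\beta$ is
even, and exactly one is real if $\beta$ is odd. This agrees with
Theorem~\ref{thm:zeros}, so we assume from now on that $\beta>0$ is not an integer.
Put
\[
  a:=\beta+1=m+\theta,\qquad\text{with}\quad m:=n_\beta+1\ge1
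  \quad\text{and}\quad\theta\in(0,1),
\]
and define
\[
  G(w):=\frac{\Gamma(w+a)}{\Gamma(w)},\qquad\text{and}\qquad C:=G(a+1).
\]
Evaluating the beta integrals in \eqref{eq:phi-beta} gives
\begin{equation}\label{eq:phi-G}
  \phi_\beta(z)=\Gamma(a)\Bigl(\frac1C-\frac1{G(w)}\Bigr),
  \qquad\text{where }w=z+a+1.
\end{equation}
Thus we have to count the roots of $G(w)=C$, with their multiplicities.

In \cite{CMS}, the nonreal zeros are controlled through the factorisation of
generalised Nevanlinna functions and the argument principle. We also use the idea
of removing a rational factor to reach a Nevanlinna--Pick function, but we apply
it to $\log G$. This separates the roots according to the value of $\Im\log G$,
and each admissible value turns out to carry exactly one simple root.

\subsection{The logarithm of the gamma quotient}

The function $G$ has simple zeros at $-k$ and simple poles at $-k-a$, for integers
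$k\ge0$, and no other zeros or poles. Let $\Sigma$ be the set of these points. As
in \cite[Appendix~B]{CMS}, the part of $\Rb\setminus\Sigma$ to the left of $-m$ is
divided into the intervals
\[
  \mathcal I_k:=(-k-m-1,\,-k-a),\qquad\text{and}\qquad
  \mathcal J_k:=(-k-a,\,-k-m),\qquad\text{for }k\ge0.
\]
Define $\ell(t):=\#\{k\ge0:-k-a<t<-k\}$. A direct count gives
\begin{equation}\label{eq:ell}
  \ell(t)=\begin{cases}
  0,&t>0,\\
  p,&t\in(-p,-p+1),\quad p=1,\dots,m,\\
  m+1,&t\in\mathcal J_k,\\
  m,&t\in\mathcal I_k.
  \end{cases}
\end{equation}
Let $\Lambda(w):=\log\Gamma(w+a)-\log\Gamma(w)$ on $\Hb$, where $\log\Gamma$ is the
branch on $\Cb\setminus(-\infty,0]$ that is real on $(0,\infty)$. Put
$R_N:=N+\theta/2$.

\begin{lemma}[Boundary values and growth]\label{lem:Lambda}
\leavevmode
\begin{enumerate}[(i)]
\item For $x\in\Rb$ and $y>0$,
\begin{equation}\label{eq:poisson}
  \Im\Lambda(x+iy)=\int_\Rb\frac{y\,\ell(v)}{(x-v)^2+y^2}\,\D v
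  \in\bigl(0,(m+1)\pi\bigr).
\end{equation}
\item $\Lambda$ extends holomorphically across $\Rb\setminus\Sigma$, with
$\Lambda(t)=\log|G(t)|+i\pi\ell(t)$. In particular, $G(t)$ has sign
$(-1)^{\ell(t)}$. As $w\to t\in\Sigma$ in $\Hb$, we have
$|\Lambda(w)|\sim\log(1/|w-t|)$.
\item $\Lambda(w)=a\log|w|+O(1)$ as $|w|\to\infty$ in $\Hb$, uniformly on the
semicircles $|w|=R_N$ and on the imaginary axis.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Lambda}]
Euler's limit formula for $\Gamma$ gives
\[
  \Lambda(w)=\lim_{K\to\infty}\Bigl[a\log K
  +\sum_{k=0}^K\bigl(\log(w+k)-\log(w+k+a)\bigr)\Bigr].
\]
The imaginary part of the $k$th summand is the integral of $y/((x-v)^2+y^2)$ over
$v\in(-k-a,-k)$. Summing gives \eqref{eq:poisson}, and the bounds follow from
\eqref{eq:ell}. Part (ii) follows from the boundary behaviour of Poisson integrals
and from $e^\Lambda=G$.

Since $\Im\Lambda$ is bounded, (iii) amounts to $|G(w)|\asymp|w|^a$. For
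$\Re w\ge-a$, this is Stirling's formula. For $\Re w<-a$, we use the reflection
formula in the form
\begin{equation}\label{eq:reflection}
  G(w)=\frac{\sin\pi w}{\sin\pi(w+a)}\,G(1-a-w),
\end{equation}
and apply Stirling's formula to the last factor. The modulus of the sine quotient
is $1$-periodic and tends to $1$ as $\Im w\to\infty$. It is therefore bounded away
from zero and infinity at distance at least $\theta/2$ from $\Zb\cup(\Zb-a)$. All
points with $|w|=R_N$ and $\Re w<-a$ keep this distance.
\end{proof}

\subsection{Real zeros}

Let $\psi:=\Gamma'/\Gamma$. For $u>0$, put
\begin{equation}\label{eq:H}
  H(u):=\frac{G'(u)}{G(u)}=\psi(u+a)-\psi(u)
  =\sum_{p\ge0}\frac a{(u+p)(u+p+a)}.
\end{equation}
This function is positive and decreasing. Termwise comparison, with $a>1$, gives
\begin{equation}\label{eq:H-bounds}
  H(u)\le\frac au,\qquad\text{and}\qquad
  H\bigl(u+\tfrac14\bigr)\ge\tfrac{16}{25}H(u)\quad\text{for }u\ge1.
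\end{equation}

The next lemma is the step that settles the conjecture. The proof of
\cite[Proposition~B.4]{CMS} writes $G'/G$ on $\mathcal I_k$ as the difference of a
trigonometric term and a digamma term, and treats $k\ge m+1$. We start from the
same decomposition. The new point is that, at a root, the equation $G=C$ itself
bounds the trigonometric term from below.

\begin{lemma}[Direction of crossing]\label{lem:crossing}
Let $m$ be even and $k\ge0$. If $t\in\mathcal I_k$ and $G(t)=C$, then $G'(t)>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:crossing}]
Write $t=-k-a-s$ with $s\in(0,1-\theta)$, and put $u:=k+1+s>1$. Since $m$ is even,
\eqref{eq:reflection} becomes
\[
  G(t)=\frac{G(u)}{S(s)},\qquad\text{where}\quad
  S(s):=\frac{\sin\pi s}{\sin\pi(s+\theta)}.
\]
Logarithmic differentiation gives
\[
  \frac{G'(t)}{G(t)}=\omega-H(u),\qquad\text{where}\quad
  \omega:=\frac{S'(s)}{S(s)}=\frac{\pi\sin\pi\theta}{\sin\pi s\,\sin\pi(s+\theta)}.
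\]
We must show that $\omega>H(u)$. The equation $G(t)=C$ reads
\begin{equation}\label{eq:L}
  L:=\log S(s)=\int_{a+1}^uH(v)\,\D v.
\end{equation}
Put $\delta:=u-a-1=(k-m)+s-\theta$. The function $S$ increases and equals $1$ at
$(1-\theta)/2$. Hence \eqref{eq:L} shows that
\begin{equation}\label{eq:sign}
  \delta\quad\text{and}\quad s-\frac{1-\theta}2\quad\text{have the same sign.}
\end{equation}
Dividing the identity
\[
  \sin^2\pi s+\sin^2\pi(s+\theta)-2\sin\pi s\,\sin\pi(s+\theta)\cos\pi\theta
  =\sin^2\pi\theta
\]
by $\sin\pi s\,\sin\pi(s+\theta)$, we find
\[
  \omega=2\pi\,\frac{\cosh L-\cos\pi\theta}{\sin\pi\theta}.
\]
By the Cauchy--Schwarz inequality,
$\cos\pi\theta+|\sinh L|\sin\pi\theta\le\cosh L$. Also $\cosh L\ge1$. These two
facts give
\begin{equation}\label{eq:omega}
  \omega\ge2\pi|\sinh L|\ge2\pi|L|,\qquad\text{and}\qquad
  \omega\ge2\pi\tan(\pi\theta/2)\ge\pi^2\theta.
\end{equation}

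Suppose first that $|\delta|\ge1/4$. The range of integration in \eqref{eq:L}
contains an interval of length $1/4$ with $u$ as an endpoint. Since $H$ decreases,
\eqref{eq:H-bounds} gives $|L|\ge\frac14H(u+\frac14)\ge\frac4{25}H(u)$. Therefore
$\omega\ge\frac{8\pi}{25}H(u)>H(u)$, as $8\pi>25$.

Suppose next that $|\delta|<1/4$. Then $u>a$, so $H(u)<1$ by \eqref{eq:H-bounds},
and it is enough to prove $\omega\ge1$. For $\theta\ge1/6$, this follows from
\eqref{eq:omega}. Let $\theta<1/6$. Then $s-\theta\in(-1/6,1)$, so $\delta$ equals
either $s-\theta-1$ or $s-\theta$. In the first case $\delta<0$ and $s>3/4$, which
contradicts \eqref{eq:sign}. In the second case,
\[
  s<\theta+\frac14<\frac5{12}<\frac{1-\theta}2,
\]
so \eqref{eq:sign} gives $\delta<0$, that is, $s<\theta$. Then
$\sin\pi s<\sin\pi\theta$, and the definition of $\omega$ yields $\omega>\pi$.
\end{proof}

We can now list the real roots. Apart from the case of even $m$, the next statement
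is essentially \cite[Lemma~B.2 and Proposition~B.3]{CMS}, and we include a short
proof.

\begin{proposition}[Real roots]\label{prop:real}
We have $|G|<C$ on $[-m,0]$. The real roots of $G=C$ are $a+1$, together with one
point of each $\mathcal J_k$ if $m$ is odd, and one point of each $\mathcal I_k$
if $m$ is even. All of them are simple.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
On $(0,\infty)$ we have $G'>0$ by \eqref{eq:H}, so $a+1$ is the only root there,
and it is simple. For $t\in[-m,0]$, we have $|\sin\pi t|\le\pi(t+m)\le\pi(t+a)$,
and thus
\[
  |G(t)|=\Gamma(t+a)\Gamma(1-t)\frac{|\sin\pi t|}\pi\le\Gamma(t+a+1)\Gamma(1-t).
\]
The right-hand side is log-convex on $[-a,0]$ and equals $\Gamma(a+1)$ at both
endpoints. Strict log-convexity of $\Gamma$ gives $\Gamma(a+1)^2<\Gamma(2a+1)$,
that is, $\Gamma(a+1)<C$. Hence $|G|<C$ on $[-m,0]$.

Let $m$ be odd. By Lemma~\ref{lem:Lambda}(ii), $G<0$ on $\mathcal I_k$ and $G>0$ on
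$\mathcal J_k$. For $t\in\mathcal J_k$, the Cauchy--Riemann equations and
\eqref{eq:poisson} give
\[
  \frac{G'(t)}{G(t)}=\lim_{y\downarrow0}\frac{\Im\Lambda(t+iy)-(m+1)\pi}y
  =\int_\Rb\frac{\ell(v)-m-1}{(t-v)^2}\,\D v<0.
\]
So $G$ decreases from $+\infty$ to $0$ on $\mathcal J_k$, and there is exactly one
root there, which is simple.

Let $m$ be even. Now $G<0$ on $\mathcal J_k$, while on $\mathcal I_k$ the function
$G$ is positive, with limits $0$ and $+\infty$ at the left and right endpoints. So
$\mathcal I_k$ contains a root. By Lemma~\ref{lem:crossing}, $G'>0$ at every such
root. The root is therefore simple and unique.
\end{proof}

\subsection{Nonreal zeros}

By \eqref{eq:poisson}, a point $w\in\Hb$ solves $G(w)=C$ if and only if it is a
zero of one of the functions
\begin{equation}\label{eq:Fj}
  F_j(w):=\Lambda(w)-\log C-2\pi ij,\qquad\text{with }1\le j\le\lfloor m/2\rfloor.
\end{equation}
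Since $G-C=C(e^{F_j}-1)$, the multiplicities agree.

\begin{proposition}[One root on each level]\label{prop:nonreal}
For $1\le j\le\lfloor m/2\rfloor$, the function $F_j$ has exactly one zero in
$\Hb$, and this zero is simple.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:nonreal}]
Put $t_j:=-2j+1/2$. The function $\Im F_j$ is bounded, and it is the Poisson
integral of the boundary values $\pi(\ell-2j)$. Since $2j\le m$, \eqref{eq:ell}
shows that $\ell=2j$ near $t_j$ and that
\begin{equation}\label{eq:one-change}
  (t_j-t)\bigl(\ell(t)-2j\bigr)\ge0,\qquad\text{for all }t\in\Rb\setminus\Sigma.
\end{equation}
We apply Lemma~\ref{lem:minimum} twice.

\emph{Uniqueness and simplicity.} Suppose that $F_j(w_0)=0$ for some $w_0\in\Hb$,
and define
\[
  Q(w):=q(w)F_j(w),\qquad\text{where}\quad
  q(w):=\frac{t_j-w}{(w-w_0)(w-\overline{w_0})}.
\]
Then $Q$ is holomorphic on $\Hb$ and not identically zero. By
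Lemma~\ref{lem:Lambda}(iii), it is $O(R_N^{-1}\log R_N)$ on $|w|=R_N$. Fix
$t\in\Rb$ and let $w\to t$ in $\Hb$ in the identity
\[
  \Im Q=\Re q\,\Im F_j+\Im q\,\Re F_j.
\]
As $q$ is real on $\Rb$, we have $\Im q(w)=O(|w-t|)$, while $F_j$ has at most a
logarithmic singularity at $t$. So the second term tends to zero. The number
$q(t)$ has the sign of $t_j-t$. By \eqref{eq:one-change} and the Poisson
representation, the first term therefore has nonnegative lower limit.
Lemma~\ref{lem:minimum} gives $\Im Q>0$, so $Q$ has no zero in $\Hb$. Hence $w_0$
is the only zero of $F_j$ in $\Hb$, and it is simple.

\emph{Existence.} Suppose that $F_j$ has no zero in $\Hb$, and define
\[
  \widetilde Q(w):=\frac1{(w-t_j)F_j(w)}.
\]
This function is holomorphic on $\Hb$ and tends to zero uniformly on the
semicircles $|w|=R_N$. We check the boundary condition of Lemma~\ref{lem:minimum}
at each $t\in\Rb$.
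\begin{itemize}
\item If $t\in\Sigma$, then $\widetilde Q(w)\to0$ as $w\to t$, by
Lemma~\ref{lem:Lambda}(ii).
\item If $t\notin\Sigma$, $t\ne t_j$, and $F_j(t)\ne0$, then $\widetilde Q$ is
continuous at $t$, and \eqref{eq:one-change} gives
\[
  \Im\widetilde Q(t)=\frac{\pi(t_j-t)(\ell(t)-2j)}{(t-t_j)^2|F_j(t)|^2}\ge0.
\]
\item If $t=t_j$, then $F_j(t_j)=\log|G(t_j)|-\log C<0$ by
Proposition~\ref{prop:real}. So $\widetilde Q$ has a simple pole at $t$ with
negative residue.
\item If $F_j(t)=0$, then $G(t)=C$ and $\ell(t)=2j\in[2,m]$. By
Proposition~\ref{prop:real} and \eqref{eq:ell}, this forces $m=2j$ and
$t\in\mathcal I_k$ for some $k$. Then $t<t_j$, and $F_j'(t)=G'(t)/C>0$ by
Lemma~\ref{lem:crossing}. Again $\widetilde Q$ has a simple pole at $t$ with
negative residue.
\end{itemize}
In the last two cases, $F_j$ is real on a real neighbourhood of $t$. Hence
$\widetilde Q(w)$ is the sum of $c/(w-t)$, with $c<0$, and a function that is
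holomorphic near $t$ and real on $\Rb$. The first term has positive imaginary part
on $\Hb$, so $\liminf_{w\to t}\Im\widetilde Q(w)\ge0$ here too.

Lemma~\ref{lem:minimum} now gives $\Im\widetilde Q>0$ on $\Hb$. However, by
Lemma~\ref{lem:Lambda}(iii),
\[
  \widetilde Q(iy)=\frac{1+o(1)}{i\,a\,y\log y},\qquad\text{as }y\to\infty,
\]
which has negative imaginary part for large $y$. This contradiction proves that
$F_j$ has a zero in $\Hb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
The integer case was recalled at the start of this section. For noninteger
$\beta$, Proposition~\ref{prop:nonreal} and the symmetry
$G(\overline w)=\overline{G(w)}$ show that $G=C$ has exactly $2\lfloor m/2\rfloor$
nonreal roots, all simple. Since $a/2$ is not an integer,
\[
  \lfloor m/2\rfloor=\lfloor a/2\rfloor=\lceil a/2\rceil-1
  =\lceil(\beta-1)/2\rceil.
\]
The real roots are given by Proposition~\ref{prop:real}. The change of variable
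$z=w-\beta-2$ in \eqref{eq:phi-G} maps $a+1$ to $0$, and maps $\mathcal J_k$ and
$\mathcal I_k$ to the two intervals in the statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:residue}]
For $-2<\beta\le0$, the zeros are real and the formulas are those of
\cite[Theorems~2.4 and~2.5, and Remark~2.7]{CMS}. For $\beta>0$,
\cite[Theorem~2.9]{CMS} states the same two formulas, with absolutely convergent
series, except that the terms indexed by $\rho$ are
\[
  \operatorname*{Res}_{z=\rho}\frac{e^{zx}}{\phi_\beta(z)},\qquad\text{and}\qquad
  \operatorname*{Res}_{z=\rho}\frac{B(-z,n)}{\phi_\beta(z)}.
\]
By Theorem~\ref{thm:zeros}, each $\rho$ is simple, so these residues equal
$e^{\rho x}/\phi_\beta'(\rho)$ and $B(-\rho,n)/\phi_\beta'(\rho)$. Finally, the
number $2\lceil(\beta-1)/2\rceil$ is positive exactly when $\beta>1$.
\end{proof}

\end{document}
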